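\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Circle actions on 6-dimensional symplectic manifolds]
{Short proofs of the Cho--Hwang--Suh theorems on circle actions on 6-dimensional symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the circle act symplectically on a closed connected $6$-manifold, with a non-empty fixed set made of points and surfaces. Cho, Hwang and Suh showed that the action is Hamiltonian exactly when the reduced spaces of a generalized moment map have $b_2^+=1$. They also showed that a semifree Hamiltonian action whose fixed components are all surfaces has $0$, $1$, $3$ or $4$ fixed surfaces of positive genus. We give short proofs of both theorems. The first proof needs no signature formula and no blow-up. The second treats the trivial and the non-trivial $S^2$-bundle together, and needs neither Seiberg--Witten theory nor pseudoholomorphic curves.
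\end{abstract}

\maketitle

\section{Introduction}

Let $S^1$ act symplectically on a closed connected symplectic manifold $(M,\omega)$. A Hamiltonian action has fixed points, and it is an old problem to decide when the converse holds. It holds for K\"ahler actions by Frankel~\cite{F}, in dimension four by McDuff~\cite{MD}, and for semifree actions with isolated fixed points by Tolman and Weitsman~\cite{TW}. Here \emph{semifree} means that every stabilizer is trivial or the whole circle. In dimension six the converse fails: there are counterexamples with fixed tori~\cite{MD} and with isolated fixed points~\cite{T}.

Cho, Hwang and Suh~\cite{CHS} found a criterion in dimension six. Suppose that the action has a generalized (circle-valued) moment map~$\mu$, as it does when $[\omega]$ is integral. As in~\cite{CHS}, we normalize $\mu$ to have connected levels; see Section~\ref{background}. We consider only non-empty levels, and we orient the reduced space $M_t=\mu^{-1}(t)/S^1$ by its symplectic form~$\omega_t$. The two main theorems of~\cite{CHS} are as follows.

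\begin{theorem}[{\cite[Theorem 1.2]{CHS}}]\label{first}
Let $(M,\omega)$ be a closed connected symplectic $S^1$-manifold of dimension six with a generalized moment map. Suppose that $M^{S^1}$ is non-empty and that its components are points or surfaces. Then $b_2^+(M_t)$ is the same for all regular values~$t$, and it equals $1$ if and only if the action is Hamiltonian.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{CHS}}]\label{second}
Suppose in addition that the action is semifree and has no isolated fixed point. Then it is Hamiltonian if and only if the regular reduced spaces are diffeomorphic to an $S^2$-bundle over a closed oriented surface $\Sigma_g$ of some genus~$g$. In that case both extremal fixed surfaces have genus~$g$, and the number $k$ of fixed surfaces of positive genus satisfies the following.
\begin{itemize}
\item[(i)] If $g=0$, then $k\le 1$.
\item[(ii)] If $g\ge1$, then $k=3$ or $k=4$. When $k=4$, all four surfaces have genus~$g$.
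\end{itemize}
In particular $k\le4$ and $k\ne2$.
\end{theorem}

The purpose of this paper is to simplify the proofs. We know of no other proof of either theorem in full, so we compare ours with~\cite{CHS}.

There, Theorem~\ref{first} rests on two results of Lin~\cite{Lin}. One is the invariance of $b_2^+$, which Lin derives from Metzler's wall-crossing formulas for the signature and the Poincar\'e polynomial of orbifold quotients~\cite{Me}. We observe instead that classes can be carried linearly across a critical level without decreasing their squares (Lemma~\ref{bplus}). The other is that the volume of $M_t$ is log-concave when $b_2^+=1$; at critical values this goes back to \cite{GLS} and~\cite{Gr}. We reprove it, and we keep the idea of~\cite{CHS} that a log-concave function on a circle is constant, which also appears in work of Lin and Pelayo~\cite{LPe}. Isolated fixed points are then excluded in~\cite{CHS} by an equivariant blow-up. We use the equality case of Lin's inequality: it forces the real Euler class of every regular level to vanish, which is impossible near an isolated fixed point.

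The proof of Theorem~\ref{second} in~\cite{CHS} has four cases, according to whether $g=0$ and whether the bundle is trivial. It uses a theorem of Li and Liu on ruled surfaces~\cite{LL}, proved by Seiberg--Witten theory, and McDuff's description of the symplectic classes on the non-trivial bundle over~$S^2$~\cite{MD2}, proved with pseudoholomorphic curves. We need neither. We work with the two primitive classes of square zero and positive area, in terms of which the two bundles differ only by a parity condition. That condition then takes the place of McDuff's theorem.

Several ingredients of this second proof are borrowed. Combining the jump of the Euler class with the adjunction formula is the method of H.~Li~\cite{L1}. The minimum of two areas was introduced in~\cite{CHS} for $S^2\times S^2$. The degree of a fixed surface over the base is used in \cite{L2}, in \cite{CHS}, and by Lindsay and Panov~\cite{LPa}, who study the case $g\ge1$ for actions that need not be semifree by means of Seiberg--Witten theory. For examples with $k=0,1,3,4$, see \cite{L2} and~\cite{CHS}.

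Section~\ref{background} states the general facts about moment maps that we use. Section~\ref{ruled} contains an elementary lemma on surfaces in an $S^2$-bundle. We prove Theorem~\ref{first} in Section~\ref{proof1} and Theorem~\ref{second} in Section~\ref{proof2}.

\begin{remark}
We fix signs as follows. We take $S^1=\R/\Z$, and $\mu=c+\pi\sum n_j|z_j|^2$ in an equivariant Darboux chart at a fixed point with weights~$n_j$. The class $x\in H^2_{S^1}(\mathrm{pt})$ is the equivariant Chern class of the line of weight~$1$. Its image $x_t\in H^2(M_t)$ is the negative of the Euler class $e$ of~\cite{CHS}. Coefficients are real unless a class is called integral. On a $4$-dimensional space, $y\cdot z$ and $y^2$ denote intersection numbers, and we identify $H_2$ with~$H^2$.
\end{remark}

\section{Background}\label{background}

Let $M$ be as in Theorem~\ref{first}. After dividing the circle by a finite subgroup, we may assume that the action is effective. A \emph{generalized moment map} is a map $\mu$ from $M$ to a circle $\R/\ell\Z$ with $d\mu=i_\xi\omega$, where $\xi$ generates the action.

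Locally $\mu$ is a Morse--Bott function with critical set $M^{S^1}$, and all its indices and coindices are even. Hence the components of its levels never merge or split~\cite{At}. The space $R$ of these components is therefore a compact connected $1$-manifold, whose boundary points are the local extrema of~$\mu$. If $R$ is an interval, then $\mu$, which factors through~$R$, lifts to $\R$, and the action is Hamiltonian. If $R$ is a circle, then $\mu$ has no local extremum, so the action is not Hamiltonian. We normalize $\mu$ by replacing it with the projection $M\to R$. This makes the levels connected and does not change~$d\mu$.

For regular $t$, the space $M_t$ is a closed oriented orbifold, so its intersection form is non-degenerate. Also $H^2(M_t)=H^2_{S^1}(\mu^{-1}(t))$. Over an interval of regular values the gradient flow identifies these groups, and $x_t$ is constant.

For a critical value $c$ and a small $\epsilon>0$, put
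\[
W=\mu^{-1}[c-\epsilon,c+\epsilon],\qquad M_\pm=M_{c\pm\epsilon}.
\]
If $c$ is an extremum, one of $M_\pm$ is empty. Restriction to the two boundary levels gives maps $\kappa_\pm:H^2_{S^1}(W)\to H^2(M_\pm)$. For $\alpha\in H^2_{S^1}(W)$ and a fixed component $F\subset W$, write
\[
\alpha|_F=\alpha_F+\alpha(F)\,x,\qquad \alpha_F\in H^2(F),\quad \alpha(F)\in\R.
\]
We use three standard results.

\begin{theorem}[Duistermaat--Heckman \cite{DH}; see also \cite{AB}]\label{DH}
At regular values, $\frac{d}{dt}[\omega_t]=x_t$, and $\frac12[\omega_t]^2$ is the density of the push-forward of the Liouville measure by~$\mu$. On $W$, the class $[\omega]$ has an equivariant extension $\Omega$ with $\Omega(F)=0$ for all~$F$, and
\[
[\omega_t]=\kappa_\pm\bigl(\Omega+(t-c)x\bigr)\qquad\text{for } 0<\pm(t-c)\le\epsilon.
\]
\end{theorem}

\begin{theorem}[Kirwan \cite{Ki}]\label{Kirwan}
The maps $\kappa_\pm$ are onto. For each $F$ of index~$2$, there is a class $\tau_F\in\ker\kappa_-$ with $\tau_F(F)\ne0$ that restricts to zero on the other fixed components in~$W$.
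\end{theorem}

The usual proof applies to $W$ unchanged. Namely, $H^*_{S^1}(W,\mu^{-1}(c-\epsilon))$ is the direct sum of the spaces $H^*_{S^1}(F)\,\tau_F$, where $\tau_F$ is the Thom class of the negative normal bundle of~$F$. The restriction $\tau_F|_F$ is the equivariant Euler class of that bundle, which is not a zero divisor. So the long exact sequence of the pair breaks into short exact sequences. For $\kappa_+$, use $-\mu$.

\begin{theorem}[Localization with boundary; Kalkman \cite{Ka}]\label{Kalkman}
For $\alpha\in H^2_{S^1}(W)$,
\[
\kappa_+(\alpha)^2-\kappa_-(\alpha)^2=\sum_{F\subset W}\rho_F(\alpha),
\qquad
\rho_F(\alpha)=\operatorname*{Res}_{x=0}\int_F\frac{(\alpha|_F)^2}{e^{S^1}(N_F)}.
\]
\end{theorem}

If the $n_j$ are the weights of the normal bundle $N_F$, then expanding the denominator gives
\begin{equation}\label{rho}
\rho_F(\alpha)=
\begin{cases}
\dfrac{\alpha(F)^2}{n_1n_2n_3} & \text{if $F$ is a point},\\[1em]
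\displaystyle\frac{2\alpha(F)}{n_1n_2}\int_F\alpha_F+C_F\,\alpha(F)^2 & \text{if $F$ is a surface},
\end{cases}
\end{equation}
where the constant $C_F$ depends only on~$N_F$.

For Theorem~\ref{second} we also need the standard description of semifree wall crossing.

\begin{theorem}[{Guillemin--Sternberg \cite{GS}, McDuff \cite{MD}; see \cite[Sections 1--2]{L1}}]\label{wall}
Suppose that the action is Hamiltonian and semifree, and that all fixed components are surfaces. Let $I$ be the interior of $\mu(M)$. The gradient flow identifies all $M_t$ with $t\in I$, critical or not, with one oriented $4$-manifold~$B$, and gives a homeomorphism $\mu^{-1}(I)/S^1\cong B\times I$. The class $[\omega_t]\in H^2(B)$ is continuous and piecewise linear in~$t$, with integral derivative~$x_t$. The fixed surfaces at a level $c\in I$ are symplectically embedded in $(B,\omega_c)$, and $x_{c-\epsilon}-x_{c+\epsilon}$ is the sum of their classes.
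\end{theorem}

In this situation the adjunction formula holds with one and the same class $c_1$ at all levels. Indeed, the normal bundle of a non-extremal fixed surface $X$ is a sum $N_+\oplus N_-$ of line bundles of weights $1$ and~$-1$. The weights add up to zero, so $\Lambda^3_\C TM$ descends to a line bundle on $B\times I$. Its Chern class $c_1\in H^2(B)$ equals $c_1(B,\omega_t)$ for every regular~$t$. The normal bundle of $X$ in $B$ is $N_+\otimes N_-$, with fiber coordinate $z_+z_-$. Thus, if $X$ has genus~$h$,
\begin{equation}\label{adj}
c_1\cdot X=2-2h+\deg N_++\deg N_-=2-2h+X^2.
\end{equation}

\section{Symplectic ruled surfaces}\label{ruled}

Let $B\to\Sigma_g$ be an $S^2$-bundle carrying a symplectic form with symplectic fibers, and let $c_1$ be its first Chern class. Let $A$ be the fiber class, and let $S$ be the class of a section with $A\cdot S=1$ and $S^2\in\{0,-1\}$. Put
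\[
(m,A')=(1,S)\ \text{ if } S^2=0,\qquad (m,A')=(2,A+2S)\ \text{ if } S^2=-1.
\]
Then $\pm A$ and $\pm A'$ are the primitive integral classes of square zero, and $A\cdot A'=m$. Hence
\begin{equation}\label{form}
m\,(y\cdot z)=(y\cdot A)(z\cdot A')+(y\cdot A')(z\cdot A)
\end{equation}
for all $y,z\in H^2(B)$, and
\begin{equation}\label{parity}
y\cdot A\equiv y\cdot A' \pmod m\qquad\text{for integral } y.
\end{equation}
Since $c_1\cdot A=2$ and $c_1^2=2\chi(B)+3\sigma(B)=8(1-g)$, formula~\eqref{form} gives
\begin{equation}\label{chern}
c_1\cdot A'=2m(1-g).
\end{equation}

\begin{lemma}\label{surface}
Let $X\subset B$ be a closed connected oriented surface of genus $h$ with $c_1\cdot X=2-2h+X^2$. Put $p=X\cdot A$ and $q=X\cdot A'$, and let $a,b$ be positive numbers with $pb+qa>0$.
\begin{itemize}
\item[(i)] If $g\ge1$, then $p\ge0$. Moreover, $h>0$ if and only if $p>0$, and $h=g$ if $p=1$.
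\item[(ii)] If $g=0$, then $a\le b$ implies $p\ge0$, and $b\le a$ implies $q\ge0$.
\item[(iii)] If $g=0$ and $h>0$, then either $p,q\ge2$, or else $m=2$ and $b<a$.
\end{itemize}
\end{lemma}

\begin{proof}
At least one of $p,q$ is positive. By \eqref{form} and~\eqref{chern}, the hypothesis on $c_1\cdot X$ reads
\begin{equation}\label{genus}
h-g=(p-1)\Bigl(\frac qm+g-1\Bigr).
\end{equation}

(i) The projection $X\to\Sigma_g$ has degree~$p$. If $p\ne0$, it is injective on $H^1$, so $h\ge g$. If $p\le0$, then $q>0$ and \eqref{genus} gives $h<g$; hence $p=0$, and then $h=1-q/m<1$. The case $p=1$ is immediate from~\eqref{genus}.

(ii) Now $(p-1)(q/m-1)=h\ge0$. If $q<0$, then $p\le1$, so $p+q\le0$. If $p<0$, then $q\le m$, and again $p+q\le0$, because $m$ divides $p+q$ by~\eqref{parity}. Since
\[
0<pb+qa=(p+q)a+p(b-a)=(p+q)b+q(a-b),
\]
we see that $p<0$ forces $b<a$, and $q<0$ forces $a<b$.

(iii) The two factors in \eqref{genus} have the same sign. If they are positive, then $p,q\ge2$. If they are negative, then $p\le0<q<m$, so $m=2$ and $q=1$. Then $p$ is odd, hence negative, and $b<a$ by~(ii).
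\end{proof}

\section{Proof of Theorem \ref{first}}\label{proof1}

We use the notation of Section~\ref{background}. A non-extremal fixed component is a surface of index~$2$, a point of index~$2$, or a point of index~$4$.

\begin{lemma}\label{bplus}
If the critical value $c$ is not an extremum, then $b_2^+(M_-)=b_2^+(M_+)$. If $c$ is the minimum, then $b_2^+(M_+)=1$.
\end{lemma}

\begin{proof}
Suppose that $c$ is not an extremum. Let $V\subset H^2_{S^1}(W)$ consist of the classes with $\alpha(F)=0$ for every $F$ of index~$2$. Any class can be moved into $V$ by adding multiples of the classes $\tau_F\in\ker\kappa_-$ of Theorem~\ref{Kirwan}, so $\kappa_-(V)=H^2(M_-)$. For $\alpha\in V$, only the points of index $4$ contribute in Theorem~\ref{Kalkman}, and they have $n_1n_2n_3>0$. Therefore
\[
\kappa_+(\alpha)^2\ge\kappa_-(\alpha)^2\qquad\text{for all }\alpha\in V.
\]
Lift a maximal positive definite subspace of $H^2(M_-)$ to~$V$. By the inequality, $\kappa_+$ maps the lift injectively onto a positive definite subspace of $H^2(M_+)$. Thus $b_2^+(M_-)\le b_2^+(M_+)$. Reversing the circle action exchanges $M_-$ and $M_+$ and keeps their symplectic forms, so equality holds.

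If $c$ is the minimum, then $M_-$ is empty and $W$ contains one fixed component~$F$. By~\eqref{rho}, $\kappa_+(\alpha)^2=0$ whenever $\alpha(F)=0$. As $\kappa_+$ is onto, the intersection form of $M_+$ vanishes on a subspace of codimension at most one. So $b_2^+(M_+)\le1$, and the symplectic class shows that equality holds.
\end{proof}

\begin{lemma}\label{jump}
Let $c$ be a critical value that is not an extremum. The function $f(t)=[\omega_t]^2$ extends continuously over~$c$, with $f(c)>0$. Moreover $f'(c+)\le f'(c-)$, and the inequality is strict if $\mu^{-1}(c)$ contains a fixed surface.
\end{lemma}

\begin{proof}
By Theorem~\ref{DH}, $f$ is given on the two sides of $c$ by the polynomials $f_\pm(t)=\kappa_\pm(\Omega+(t-c)x)^2$. Theorem~\ref{Kalkman} and \eqref{rho} give
\[
f_+(t)-f_-(t)=2(t-c)\sum_{\dim F=2}\frac{1}{n_1n_2}\int_F\omega+O\bigl((t-c)^2\bigr),
\]
and every term of the sum is negative. Finally, $\mu^{-1}(c)$ contains a point that is not fixed. Near that point $\mu$ is a submersion, so the density $f/2$ has a positive lower bound near~$c$.
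\end{proof}

\begin{proof}[Proof of Theorem~\ref{first}]
By Lemma~\ref{bplus}, $b_2^+(M_t)$ does not depend on the regular value~$t$, and it equals $1$ if the action is Hamiltonian.

Suppose that $b_2^+(M_t)=1$ and that the action is not Hamiltonian. Then $\mu$ maps onto a circle and has no local extremum. At a regular value, write $x_t=\lambda(t)[\omega_t]+y_t$ with $y_t\cdot[\omega_t]=0$. Since $f'=2x_t\cdot[\omega_t]$ and $f''=2x_t^2$, we have
\[
\lambda=\frac{f'}{2f},\qquad \lambda'=\frac{x_t^2}{f}-2\lambda^2=\frac{y_t^2}{f}-\lambda^2.
\]
The orthogonal complement of $[\omega_t]$ is negative definite. Hence $\lambda'\le0$, with equality only if $x_t=0$. By Lemma~\ref{jump}, $\lambda$ can only jump downward at a critical value, and it does so if the level contains a fixed surface. But the total change of $\lambda$ around the circle is zero. So there is no fixed surface, and $x_t=0$ for every regular~$t$.

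Since $M^{S^1}\ne\emptyset$, there is an isolated fixed point. Two of its three weights have the same sign. In an equivariant Darboux chart, the corresponding coordinate plane $\C^2$ meets a nearby regular level $\mu^{-1}(t)$ in an invariant ellipsoid $E\cong S^3$. The Gysin sequence
\[
0=H^1(E)\longrightarrow H^0_{S^1}(E)\xrightarrow{\ x\ }H^2_{S^1}(E)
\]
shows that $x$ restricts non-trivially to~$E$. Thus $x_t\ne0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{second}}\label{proof2}

An $S^2$-bundle over $\Sigma_g$ has $b_2^+=1$ for either orientation. So if a regular reduced space is such a bundle, the action is Hamiltonian by Theorem~\ref{first}.

Conversely, let the action be Hamiltonian, with $\mu(M)=[0,T]$, and identify the reduced spaces with $B$ as in Theorem~\ref{wall}. By the local normal form at the minimum, $B$ is the projectivized normal bundle of the minimal surface~$\Sigma_g$. For small $t$ its fibers are symplectic of area~$t$, and as $t\to0$ the class $[\omega_t]$ tends to the pull-back of $[\omega|_{\Sigma_g}]$, which is not zero. The same description holds at the maximum, with fibers of area $T-t$. The maximal surface also has genus~$g$, because $b_1(B)=2g$. It remains to count the non-extremal surfaces of positive genus.

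Take $A$, $A'$ and $m$ as in Section~\ref{ruled} for the fibration over the minimum, and put
\[
a(t)=[\omega_t]\cdot A,\qquad b(t)=[\omega_t]\cdot A'.
\]
These functions are continuous and piecewise linear. They are positive on $(0,T)$, since $2ab=m[\omega_t]^2>0$ there and $a(t)=t$ near~$0$. A fixed surface $X$ at a level $c\in(0,T)$ lowers the slope of $a$ by $p=X\cdot A$ and the slope of $b$ by $q=X\cdot A'$. It satisfies \eqref{adj} and
\[
p\,b(c)+q\,a(c)=m\,[\omega_c]\cdot X>0,
\]
so Lemma~\ref{surface} applies to it with the numbers $a(c)$ and $b(c)$.

The fiber class at the maximum is primitive, has square zero and has positive area, so it is $A$ or~$A'$. Its pairing with $c_1$ is~$2$. By~\eqref{chern}, it is $A$ unless $g=0$ and $m=1$.

\medskip
\noindent\textbf{Case 1: $g\ge1$.}
Here $a(t)=T-t$ near~$T$, so the slope of $a$ goes from $1$ to~$-1$. Hence the numbers $p$ of the non-extremal fixed surfaces add up to~$2$. By Lemma~\ref{surface}(i) they are non-negative, and they are positive exactly for the surfaces of positive genus. So there is either one such surface, with $p=2$, or there are two, each with $p=1$ and hence of genus~$g$. Adding the two extremal surfaces proves~(ii).

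\medskip
\noindent\textbf{Case 2: $g=0$.}
Put $w=\min(a,b)$. At each end of $[0,T]$ the limit of $[\omega_t]$ is not zero, so only one of $a,b$ tends to zero, namely the area of the fiber. Thus $w(t)=t$ near $0$ and $w(t)=T-t$ near~$T$.

Let $c\in(0,T)$, and let $u\in\{a,b\}$ satisfy $u(c)=w(c)$. Then
\begin{equation}\label{chain}
w'(c-)\ \ge\ u'(c-)\ \ge\ u'(c+)\ \ge\ w'(c+).
\end{equation}
The outer inequalities hold because $u-w$ is non-negative and vanishes at~$c$. The middle one holds because, by Lemma~\ref{surface}(ii), each fixed surface at level $c$ lowers $u'$ by a non-negative amount. So the slope of $w$ never increases, and its drops add up to~$2$.

We claim that if $m=2$, then $a\le b$ everywhere. In this case the fiber class is $A$ at both ends, so $a<b$ near both ends. If the claim fails, there is an interval $[r,s]\subset(0,T)$ such that $a-b$ vanishes at $r$ and $s$ and is positive between them. The slopes of $a-b$ are even by~\eqref{parity}. Hence
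\[
a'(r+)-b'(r+)\ge2,\qquad b'(s-)-a'(s-)\ge2.
\]
At $r$ and at $s$, \eqref{chain} holds for both $u=a$ and $u=b$. So $w'$ drops by at least $2$ at each of these two points, which is impossible. This proves the claim.

By the claim and Lemma~\ref{surface}(iii), every fixed surface of positive genus has $p,q\ge2$. By~\eqref{chain}, each such surface contributes at least $2$ to the total drop of~$w'$. So there is at most one, which proves~(i). \qed

\end{document}
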